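\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]

\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\title{Competitive Search Trees on Trees by Moving to the Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bose, Cardinal, Iacono, Koumoutsos and Langerman that search trees on an $n$-vertex tree admit a deterministic online $O(\log\log n)$-competitive algorithm.
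The original proof stores the preferred paths of a reference tree in link-cut trees, which are in turn built from splay trees.
We use no auxiliary data structure.
Our search tree is given by a formula that assigns a rank to each vertex.
When a preferred child changes, the old tree and the new tree become identical once the same set of at most three vertices is moved to the root of each.
The algorithm performs the first sequence of moves forwards and the second backwards.
\end{abstract}

\section{Introduction}

\subsection{Problem and Motivation}

A binary search tree (BST) locates a vertex of a path by repeatedly querying a vertex and keeping the side that contains the target.
The same strategy works in any tree $G$, where a query selects one of the components left by the queried vertex.
Such strategies are called \emph{search trees on} $G$.

\paragraph{Adaptive Search Trees on Trees.}
Bose, Cardinal, Iacono, Koumoutsos and Langerman~\cite{BCIKL} introduced the \emph{general search tree (GST) model}, in which an algorithm serves a sequence $X$ of $m$ searches and pays for pointer moves and rotations.
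Their main theorem is that, for $m=\Omega(n)$, an online algorithm can stay within a factor $O(\log\log n)$ of the offline optimum $\OPT(G,X)$.
This extends the guarantee of Tango trees~\cite{DHIP07} from paths to all trees.
The purpose of this paper is to prove that theorem more simply.

\subsection{Our Results}

We work in the same model and obtain the same ratio, with no restriction on the degrees of $G$.
The only outside facts we use are that every tree has a centroid and that balanced BSTs exist.

\paragraph{Lower Bound.}
We reprove the interleave lower bound of~\cite{BCIKL}: the number of preferred child changes in a fixed reference tree is at most $2\OPT(G,X)+n$.
The proof is a direct count of rotations and needs no transition points.

\paragraph{Upper Bound.}
We give a deterministic online algorithm of cost $O((\OPT(G,X)+n)\log\log n)$ (Theorem~\ref{thm:main}).
A search that changes $\ell$ preferred children costs $O((\ell+1)\log\log n)$ in the worst case, so the analysis of the algorithm needs no amortization.

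\paragraph{Organization.}
The rest of this section covers earlier work and explains our approach.
Section~\ref{sec:model} defines the model and proves the one property of rotations that we need.
Section~\ref{sec:lb} contains the lower bound and Section~\ref{sec:ub} the algorithm.

\subsection{Related Work}

\subsubsection{Search trees on trees}
The closest work is~\cite{BCIKL}, and we know of no other proof of its main theorem.
We keep its plan, which comes from Tango trees: fix a shallow reference tree and pay $O(\log\log n)$ per change of preferred child.
We also keep its kind of reference tree, called \emph{Steiner-closed} there.
Berendsohn and Kozma~\cite{BK22} showed that this condition is equivalent to every subtree having at most two outside neighbors, and we construct the tree directly in that form.
They also generalized splay trees to the GST model and proved them statically optimal.

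\subsubsection{Dynamic optimality of binary search trees}
The interleave bound goes back to Wilber~\cite{Wil89}, and our proof follows his idea of bringing each searched node to the root and charging rotations to nodes of the reference tree.
Halving the range of \emph{depths} of a balanced tree is a known source of $\log\log n$ factors.
It appears in skip-splay trees~\cite{DS09} and, in geometric form, in the simple $O(\log\log n)$-competitive BST of Chalermsook, Chuzhoy and Saranurak~\cite{CCS19}.
Recent preprints prove a ratio of $O(\log\log n\,(\log\log\log n)^2)$ for splay trees~\cite{CHH26} and $O(\log\log n)$ for Greedy~\cite{Lew26}.
All these results concern paths only.

\subsubsection{Other tools}
Defining a tree by priorities is the idea of Cartesian trees~\cite{Vui80}, and the move-to-root operation is due to Allen and Munro~\cite{AM78}.
Connecting two trees by rotating both to a common one is a classical way to bound rotation distance~\cite{CW82,BK22}.
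Our bags form a tree decomposition of constant width and logarithmic depth; such decompositions and their relation to elimination trees are standard~\cite{BGHK95,BH98}.

\subsection{From Auxiliary Trees to Ranks}

Most of the work in~\cite{BCIKL} goes into representing preferred paths.
The vertices of such a path are not linearly ordered in $G$.
They are therefore organized into a minor of $G$, and one determines how these minors change when paths are cut and merged.
The minors are stored in link-cut trees~\cite{ST83}, whose paths are stored in splay trees~\cite{ST85}.
Finally, one checks that the whole hierarchy is a search tree on $G$ and that its operations are legal in the model.

\paragraph{Our Approach.}
The vertices of a preferred path \emph{are} linearly ordered by their depth in the reference tree.
There are only $O(\log n)$ depths, and a binary search over them can be fixed once and for all.
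Each step of that search is simulated by querying at most three vertices of $G$.
We encode this strategy as a rank on the vertices, and any ranking defines a valid search tree.
We then never describe how the tree changes.
We only show that the change disappears when at most three shallow vertices are moved to the root.

\section{Computation model}
\label{sec:model}

Fix a tree $G=(V,E)$ with $n$ vertices.
A \emph{connected set} is a nonempty subset of $V$ that induces a connected subgraph of $G$.
In a rooted tree $T$, the root has depth $1$, the height is the largest depth, and each node counts as its own ancestor.
We write $T(v)$ for the set of nodes in the subtree of $v$.
Logarithms are binary, and $n\ge4$ in asymptotic bounds.

\begin{defn}[Search tree]
A search tree on a connected set $C$ has a root $r\in C$, whose children are the roots of search trees on the components of $C\setminus\{r\}$, one for each component.
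A search tree on $G$ is a search tree on $V$.
\end{defn}

\begin{defn}[Rotation]
Let $v$ have parent $p$ in a search tree $T$.
A rotation on $v$ puts $v$ in the place of $p$ and makes $p$ a child of $v$.
If the subtree of some child of $v$ contains a $G$-neighbor of $p$, that child is transferred to $p$.
All other nodes keep their parents.
\end{defn}

The result is a search tree $T'$ in which only two subtrees have new vertex sets:
\begin{equation}\label{eq:rot}
T'(v)=T(p),\qquad T'(p)=\text{the component of $T(p)\setminus\{v\}$ that contains $p$}.
\end{equation}
A rotation on $p$ in $T'$ restores $T$.

\begin{defn}[GST model]
An algorithm maintains a search tree on $G$ and a pointer to one of its nodes.
An operation either moves the pointer to the parent or to a child, or performs a rotation on the node under the pointer.
In a search for $x$, the pointer starts at the root and must visit $x$.
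The cost of the search is one plus its number of operations.
For $X=x_1,\dots,x_m$, we let $\OPT(G,X)$ be the least total cost of serving $X$, over all initial trees and all executions.
\end{defn}

The unit charge per search, explicit in~\cite{BK22}, gives the inequality $\OPT(G,X)\ge m$ that is also used in~\cite{BCIKL}.
The model does not charge for deciding which operations to perform.
Our algorithm decides in polynomial time, and we do not optimize this.

We study a search tree through the vertex that it places highest in each connected set.

\begin{defn}[Top]
For a search tree $T$ and a connected set $C$, let $\tp_T(C)$ be the vertex $u$ with $u\in C\subseteq T(u)$.
\end{defn}

To find this vertex, descend from the root: as long as the current node is not in $C$, the set $C$ lies in the subtree of a single child.
It is unique, since two such vertices would be ancestors of each other.
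The function $\tp_T$ determines $T$, because the root is $\tp_T(V)$, its children are the tops of the remaining components, and so on.

\begin{lemma}\label{lem:rot}
Let $T'$ be obtained from $T$ by a rotation on $v$ with parent $p$, and let $C$ be a connected set.
If $\tp_T(C)=p$ and $v\in C$, then $\tp_{T'}(C)=v$.
Otherwise $\tp_{T'}(C)=\tp_T(C)$.
\end{lemma}

\begin{proof}
Let $u=\tp_T(C)$ and apply~\eqref{eq:rot}.
If $u\ne p$, then $C\subseteq T(u)\subseteq T'(u)$.
If $u=p$ and $v\in C$, then $C\subseteq T(p)=T'(v)$.
If $u=p$ and $v\notin C$, then $C$ is a connected subset of $T(p)\setminus\{v\}$ containing $p$, so $C\subseteq T'(p)$.
\end{proof}

\section{Lower bound}
\label{sec:lb}

Let $P$ be a fixed search tree on $G$, called the \emph{reference tree}.

\begin{defn}[Preferred children and interleave bound]\label{def:pref}
Every non-leaf node of $P$ has one \emph{preferred child}, initially arbitrary.
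A search for $x$ makes each proper ancestor of $x$ in $P$ prefer its child in the direction of $x$, and leaves all other preferences as they are.
We write $I(G,P,X)$ for the total number of changes of preferred child during $X$.
\end{defn}

\begin{theorem}[Interleave lower bound]\label{thm:lb}
For all $P$ and $X$, we have $I(G,P,X)\le 2\OPT(G,X)+n$.
\end{theorem}

\begin{proof}
Take an optimal execution.
In the $t$th search, pause when the pointer reaches $x_t$, rotate $x_t$ up to the root, and undo these rotations.
Call the instant at which $x_t$ is the root \emph{moment $t$}.
Only pointer moves can increase the depth of the pointer, so we have inserted at most two rotations per pointer move.
The extended execution therefore has at most $2\OPT(G,X)$ rotations.

Let $T$ be its current tree.
Say that a node $y$ of $P$ \emph{points to} its child $c$ if $\tp_T(P(y))\in P(c)$, and to nothing if $\tp_T(P(y))=y$.
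We make two claims.
\begin{enumerate}[(i)]
\item \emph{Each rotation redirects at most one node of $P$.}
Suppose that a rotation on $v$ with parent $p$ redirects $y$.
By Lemma~\ref{lem:rot}, the top of $P(y)$ changes from $p$ to $v$.
So $p$ and $v$ both lie in $P(y)$, but not in the subtree of the same child of $y$.
Hence $y$ is their lowest common ancestor in $P$.

\item \emph{A node $y$ that changes its preferred child $q$ times is redirected at least $q-1$ times.}
Consider the searches $t$ with $x_t\in P(y)\setminus\{y\}$, which are the only ones that affect the preference of $y$.
At moment $t$ the top of $P(y)$ is $x_t$, so $y$ points to the child that it prefers after search $t$.
Thus, whenever one of these searches other than the first changes the preference, $y$ has been redirected since the moment of the previous one.
\end{enumerate}
Summing over $y$ gives $I(G,P,X)-n\le 2\OPT(G,X)$.
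\end{proof}

\section{Tango Trees from Ranks}
\label{sec:ub}

\paragraph{The main path.}
Following preferred children from the root of $P$ down to a leaf gives the \emph{main path}.
It is the only preferred path that we need to examine.

\paragraph{Roadmap.}
Subsection~\ref{sec:ref} constructs $P$.
Subsection~\ref{sec:rank} defines a search tree $T$ from the current preferences and shows that the main path lies near its root.
Subsection~\ref{sec:switch} updates $T$ when one preference changes, and Subsection~\ref{sec:alg} states the algorithm.

\subsection{Building the reference tree}
\label{sec:ref}

For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$ that have a neighbor in $C$.
Every connected set $C$ has a \emph{centroid}, that is, a vertex $g\in C$ such that each component of $C\setminus\{g\}$ has at most $|C|/2$ vertices~\cite{Jor69}.

\begin{lemma}\label{lem:ref}
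There is a search tree $P$ on $G$ of height $H\le 2\log n+2$ with $|\partial P(y)|\le2$ for all $y$.
\end{lemma}

\begin{proof}
We build $P$ from the top, starting with $C=V$.
Let $C$ be a connected set with $|\partial C|\le2$, and let $g$ be a centroid of $C$.
If $|\partial C|\le1$, choose the root $y=g$.
If $\partial C=\{a,b\}$, let $Q\subseteq C$ be the interior of the path from $a$ to $b$, and choose as root the vertex $y\in Q$ nearest to $g$.
Then recurse on each component $K$ of $C\setminus\{y\}$.

We have $\partial K\subseteq\{y\}\cup\partial C$, and in the second case $y$ separates $a$ from $b$.
So $|\partial K|\le2$ in both cases.

If $g\notin K$, then $|K|\le|C|/2$.
If $g\in K$, we are in the second case, and $K$ misses $Q$ because every path from $g$ to $Q$ passes through $y$.
The only neighbors of $a$ and $b$ in $C$ are the ends of $Q$, so $\partial K=\{y\}$ and $K$ is split at its own centroid.
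Subtree sizes therefore drop by at least half every two levels.
\end{proof}

From now on $P$ is this tree.

\begin{defn}[Bag]
The bag of a node $y$ is $B(y)=\{y\}\cup\partial P(y)$.
For a connected set $C$, let $Z(C)$ be the set of nodes whose bags meet $C$.
\end{defn}

\begin{obs}\label{obs:bag}
If $z$ is a child of $y$ in $P$, then $P(z)$ is a component of $P(y)\setminus\{y\}$, so $\partial P(z)\subseteq B(y)$.
By induction from the root, each bag $B(y)$ consists of ancestors of $y$ in $P$.
It has at most three elements.
\end{obs}

\begin{lemma}\label{lem:bag}
For every connected set $C$, the nodes of $Z(C)$ form a connected subgraph of $P$.
\end{lemma}

\begin{proof}
Let $z\in Z(C)$ with $z\ne\tp_P(C)$.
Then $C$ meets $\partial P(z)$: otherwise $C$ would contain $z$ and, being connected, would lie inside $P(z)$, making $z$ its top.
So $z$ is not the root, and its parent is in $Z(C)$ by Observation~\ref{obs:bag}.
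Walking up from any node of $Z(C)$, we thus stay in $Z(C)$ until we reach $\tp_P(C)$.
\end{proof}

\subsection{Defining the search tree}
\label{sec:rank}

Fix a balanced BST $D$ on the depths $1,\dots,H$.
Its height is $h=\lceil\log(H+1)\rceil=O(\log\log n)$.
Let $\beta(i)\in\{1,\dots,h\}$ be the depth of $i$ in $D$.

\begin{defn}[Weights, ranks and the tree $T$]\label{def:rank}
Let $\lambda(z)$ be the number of steps to a non-preferred child on the path from the root of $P$ to $z$.
Define the weight of a node $z$ and the rank of a vertex $v$ by
\[
w(z)=h\cdot\lambda(z)+\beta(\depth_P(z)),
\qquad
\rank(v)=\min\{w(z): v\in B(z)\}.
\]
The search tree $T$ is built by taking a vertex of least rank as the root and recursing on the remaining components.
Ties are broken by a fixed order of $V$.
\end{defn}

\begin{obs}\label{obs:top}
Each vertex $u$ has least rank in $T(u)$.
Consequently $\tp_T(C)$ is the vertex of least rank in $C$, with ties broken by the fixed order.
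\end{obs}

\begin{lemma}\label{lem:depth}
Every node of the main path has depth at most $3h$ in $T$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$ be the main path, starting at the root of $P$.
Then $w(y_i)=\beta(i)\le h$, and all other nodes have weight greater than $h$.

Let $u$ be an ancestor of $y_j$ in $T$.
Since $\rank(u)\le\rank(y_j)\le h$, there is an index $i$ with $u\in B(y_i)$ and $\rank(u)=\beta(i)$.
We claim that $i$ is an ancestor of $j$ in $D$.
Let $c$ be the lowest common ancestor of $i$ and $j$ in $D$, which lies between $i$ and $j$.
The connected set $T(u)$ meets $B(y_i)$ and $B(y_j)$, so it meets $B(y_c)$ by Lemma~\ref{lem:bag}.
It therefore contains a vertex of rank at most $\beta(c)$.
Observation~\ref{obs:top} gives $\beta(i)\le\beta(c)$, which forces $c=i$ and proves the claim.

As $j$ has at most $h$ ancestors in $D$, the ancestors of $y_j$ in $T$ are covered by at most $h$ bags.
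\end{proof}

\subsection{Changing a preferred child}
\label{sec:switch}

To \emph{lift} a vertex is to rotate it until it is the root.
The first lemma concerns arbitrary search trees.

\begin{lemma}\label{lem:lift}
Let $T$ and $T'$ be search trees on $G$, and let $B$ be a set of vertices that have depth at most $d$ in both.
Suppose that $\tp_T(C)=\tp_{T'}(C)$ for every connected set $C$ disjoint from $B$.
Then $T$ can be turned into $T'$ with at most $6|B|(d+|B|)$ operations, with the pointer starting and ending at the root.
\end{lemma}

\begin{proof}
Lifting $v$ makes $v$ the top of every connected set that contains it.
By Lemma~\ref{lem:rot}, it changes no other top.
Now lift the vertices of $B$ one after another, in the same order in $T$ and in $T'$.
In both resulting trees, the top of a set $C$ that meets $B$ is the last lifted vertex of $C$.
The tops of the other sets agree by hypothesis.
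So the two resulting trees are equal, and we can go from $T$ to $T'$ by performing the lifts for $T$ and then undoing those for $T'$ in reverse order.

It remains to count operations.
By~\eqref{eq:rot}, lifting $v$ enlarges no subtree except that of $v$, so it gives each vertex at most one new ancestor.
Hence each vertex of $B$ has depth at most $d+|B|$ when its turn comes.
Lifting a vertex $v$ from depth $e+1$ takes $e$ moves down and $e$ rotations.
Undoing this lift takes $4e$ operations: for each former proper ancestor $p$, from highest to lowest, move from $v$ to its child $p$, rotate $p$, and move down to $v$; at the end, walk back to the root.
\end{proof}

\begin{lemma}\label{lem:switch}
Suppose that a node $y$ of the main path changes its preferred child.
Let $T$ and $T'$ be the trees of Definition~\ref{def:rank} before and after the change.
Then $T$ can be turned into $T'$ with at most $54(h+1)$ operations, with the pointer starting and ending at the root.
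\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:lift} for $B=B(y)$ and $d=3h$.
The vertices of $B(y)$ are ancestors of $y$ in $P$, so they are on the main path both before and after the change.
By Lemma~\ref{lem:depth}, they have depth at most $3h$ in both trees.

The change adds $h$ to all weights in the subtree of the old preferred child, subtracts $h$ from all weights in the subtree of the new one, and affects no other weight.
Let $C$ be a connected set disjoint from $B(y)$.
Then $Z(C)$ avoids $y$, so by Lemma~\ref{lem:bag} it lies in one component of the forest $P-y$.
All weights in $Z(C)$ thus change by the same amount.
The rank of a vertex of $C$ is a minimum over nodes of $Z(C)$, so all ranks in $C$ also change by that amount.
By Observation~\ref{obs:top}, $\tp_T(C)=\tp_{T'}(C)$.

Lemma~\ref{lem:lift} now gives at most $6\cdot3\cdot(3h+3)$ operations.
\end{proof}

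\subsection{Our Algorithm}
\label{sec:alg}

The algorithm records the preferred children and maintains the tree $T$ of Definition~\ref{def:rank}, starting from the one given by the initial preferences.\footnote{If a different initial tree is imposed, Lemma~\ref{lem:lift} with $B=V$ converts it at a one-time cost of $O(n^2)$. This term is independent of $X$, and the corresponding term is likewise set aside in~\cite{BCIKL}.}
It serves a search for $x$ as follows.
\begin{enumerate}
\item Go through the proper ancestors $y$ of $x$ in $P$, from the root downwards.
Whenever $y$ does not prefer its child in the direction of $x$, change its preference to that child and update $T$ by Lemma~\ref{lem:switch}.
\item Move the pointer from the root of $T$ down to $x$.
\end{enumerate}

\paragraph{Bounding the cost.}
Step~1 makes exactly the changes of Definition~\ref{def:pref}, so it remains to add up their costs.

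\begin{theorem}\label{thm:main}
For every tree $G$ on $n$ vertices, this deterministic online algorithm serves every search sequence $X$ at cost $O((\OPT(G,X)+n)\log\log n)$.
In particular, it is $O(\log\log n)$-competitive on sequences of length $m=\Omega(n)$.
\end{theorem}

\begin{proof}
When Step~1 reaches $y$, every proper ancestor of $y$ already prefers its child in the direction of $y$.
So $y$ is on the main path, and Lemma~\ref{lem:switch} applies.
After Step~1, $x$ is itself on the main path, and Step~2 takes at most $3h-1$ moves by Lemma~\ref{lem:depth}.
A search that changes $\ell$ preferred children therefore costs at most $54(h+1)\ell+3h$.
By Theorem~\ref{thm:lb}, the total cost is at most
\[
54(h+1)\,I(G,P,X)+3hm\;\le\;54(h+1)\bigl(2\OPT(G,X)+n\bigr)+3hm .
\]
Both statements follow from $h=O(\log\log n)$ and $m\le\OPT(G,X)$.
\end{proof}

\end{document}
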